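\documentclass{amsart}

\usepackage[a4paper, margin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\ptl}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\escpr}[1]{\left<#1\right>}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{Capacity comparison by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31C12, 31C15, 53C21, 52A20}
\keywords{capacity, Picone identity, principal curvatures,
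Cartan-Hadamard manifolds, convex bodies}

\begin{abstract}
Hurtado, Palmer and Ritor\'e proved that $\cp(K)\ge(n-1)\,H_0\vol(\ptl K)$
for every smooth convex body $K$ with principal curvatures at least $H_0>0$
in a Cartan-Hadamard manifold $M^{n+1}$, and determined the extremal cases.
We derive both the inequality and its rigidity from a single identity, which
writes the excess energy of an arbitrary test function as a sum of two
non-negative terms. Neither the equilibrium potential nor a Jacobian estimate
is needed. The same identity proves their theorem on non-smooth $H_0$-convex
bodies in $\rr^{n+1}$. For completeness, we include the known short proof of
their upper bound under non-negative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact subset of a complete non-compact Riemannian manifold
$(M^{n+1},g)$, and let $\mathcal{L}(K)$ be the class of compactly supported
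Lipschitz functions $\phi:M\to[0,1]$ which equal $1$ on $K$. The number
\[
\cp(K)=\inf_{\phi\in\mathcal{L}(K)}\int_M|\nabla\phi|^2\,dV
\]
is the capacity of $K$; see \cite{Gri} and \cite[\S~2]{HPR} for equivalent
definitions.

Estimating this number by the geometry of $\ptl K$ is a classical problem in
electrostatics, treated at length by P\'olya and Szeg\H{o} \cite{ps}. Sharp
Riemannian estimates were found by Hurtado, Palmer and Ritor\'e. Their main
theorem \cite[Thm.~3.1]{HPR}, which is Theorem~\ref{thm:ch} below, says:
\begin{quote}
{\it If $K$ is a smoothly bounded compact connected set in a Cartan-Hadamard
manifold $M^{n+1}$, and no principal curvature of $\ptl K$ is less than
$H_0>0$, then
\[
\cp(K)\ge(n-1)\,H_0\vol(\ptl K).
\]
For $n\ge2$, equality occurs exactly when the exterior of $K$ is a truncated
cone whose boundary is umbilical with mean curvature $H_0$.}
\end{quote}
They also obtained two companion results \cite[Thms.~3.5 and 4.5]{HPR}, which
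appear here, with their equality cases, as Theorems~\ref{thm:ric} and
\ref{thm:eucl}:
\begin{quote}
{\it The inequality is reversed if $M$ has non-negative Ricci curvature and
$\ptl K$ has mean curvature at most $H_0$. It holds without any smoothness
assumption if $K\subset\rr^{n+1}$ is a convex body with a supporting ball of
radius $H_0^{-1}$ at each boundary point.}
\end{quote}

The proofs in \cite{HPR} compare the equilibrium potential of $K$ with the
function $v=(1+H_0r)^{1-n}$, where $r$ is the distance to $K$. They use an
exhaustion by Dirichlet problems, the maximum principle, Hopf's lemma and the
flux formula for capacity. In the non-smooth case they also use theorems of
Dahlberg and Jerison on the boundary behaviour of harmonic functions.

The simplest earlier method that we know for such lower bounds is the one used
by Jin \cite{Jin}; see also Niu and Wang \cite{NW}. Jin obtains finer
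estimates, for the $p$-capacity of smooth convex sets, in Euclidean space and
under a negative upper curvature bound, and his method adapts to the present
setting. One writes the energy in normal coordinates, bounds the Jacobian
determinant from below, and solves a weighted variational problem on each
normal ray. For the equality case, the argument is applied once more to the
equilibrium potential, whose existence and decay at infinity come from
potential theory.

Our proof consists in writing a test function as $\phi=v\psi$ and integrating
by parts:
\begin{equation}
\label{eq:main}
\int_M|\nabla\phi|^2\,dV=(n-1)\,H_0\vol(\ptl K)
+\int_{M\setminus K}\big(v^2|\nabla\psi|^2+q\,\phi^2\big)\,dV,
\end{equation}
where $q=-\Delta v/v$. The convexity of the length of a Jacobi field gives
$q\ge0$, and hence the inequality. The same formula shows that equality forces
$q=0$, which characterizes the cone. Thus no boundary value problem is solved,
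no maximum principle is invoked, and no Jacobian is estimated. Since
\eqref{eq:main} does not depend on parametrizing the exterior by $\ptl K$, it
also covers convex bodies with edges and vertices.

The substitution $\phi=v\psi$ goes back to Jacobi and Picone. Arguments of this
kind were used by Protter \cite{Pro} for Dirichlet eigenvalues and by Carron
\cite{Car} for Hardy inequalities on manifolds. The closest application is due
to Xiong \cite[\S~3]{Xio}, who bounds an exterior Steklov eigenvalue in
Euclidean space by what amounts to the choice $v=|x|^{1-n}$. Our choice of $v$
comes from \cite{HPR}, and the Hessian comparison behind $q\ge 0$ is classical.
What we add is the observation that \eqref{eq:main} contains both lower bounds
of \cite{HPR} together with their rigidity. For the upper bound we claim no
further simplification: the proof given here is essentially that of Jin, L\"u
and Yin \cite{JLY}.

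Section~2 fixes the notation and establishes \eqref{eq:main}. The two
Riemannian theorems are proved in Section~3, and non-smooth convex bodies are
treated in Section~4.

\section{Preliminaries}

Throughout, $M$ is connected and $K$ is compact with non-empty interior. We
write $\vol(\ptl K)$ for the Hausdorff measure $\hhh^n(\ptl K)$. Principal
curvatures are positive for Euclidean balls, and the mean curvature is their
average. Let $r$ be the distance to $K$ and $K_\eps=\{r\le\eps\}$. Given
$H_0>0$, put
\[
R=H_0^{-1},\qquad \rho=R+r,\qquad v=(R/\rho)^{n-1}.
\]
At points outside $K$ where $\rho$ is twice differentiable, define
\[
W=\nabla^2\rho-\frac{g-d\rho\otimes d\rho}{\rho},\qquad
q=\frac{n-1}{\rho}\,\tr W.
\]
From $|\nabla\rho|=1$ we get $W(\nabla\rho,\cdot)=0$,
$\tr W=\Delta\rho-n/\rho$, and
\begin{equation}
\label{eq:v}
\nabla v=-\frac{n-1}{\rho}\,v\,\nabla\rho,\qquad \Delta v=-q\,v.
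\end{equation}

\begin{lem}
\label{lem}
Suppose that $\rho\in C^{1,1}_{loc}(M\setminus K)$, that
$\vol(\ptl K_\eps)\to\vol(\ptl K)$ as $\eps\downarrow0$, and that $W\ge0$
almost everywhere. Then
\[
\cp(K)\ge(n-1)\,H_0\vol(\ptl K).
\]
If equality holds and $n\ge2$, then $W=0$ almost everywhere.
\end{lem}

\begin{proof}
Take $\phi\in\mathcal{L}(K)$ and let $\psi=\phi/v$. By the product rule and
\eqref{eq:v},
\[
|\nabla\phi|^2=v^2|\nabla\psi|^2+q\,\phi^2+\divv(\psi^2v\nabla v)
\]
almost everywhere outside $K$. The field
$\psi^2v\nabla v=-(n-1)\,\phi^2\rho^{-1}\nabla\rho$ is locally Lipschitz there
and has bounded support. Its flux out of $M\setminus K_\eps$, whose outer
normal is $-\nabla\rho$, equals
\[
\frac{n-1}{R+\eps}\int_{\ptl K_\eps}\phi^2\,dA,
\]
and this tends to $(n-1)\,H_0\vol(\ptl K)$ as $\eps\downarrow0$. The divergence
theorem and monotone convergence give \eqref{eq:main}, and the inequality
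follows since $q\ge0$.

If equality holds, then by \eqref{eq:main} a minimizing sequence
$\phi_j=v\psi_j$ satisfies
\[
\int_{M\setminus K}v^2|\nabla\psi_j|^2\,dV\to0,\qquad
\int_{M\setminus K}q\,\phi_j^2\,dV\to0.
\]
Let $B\supset K$ be any smooth bounded connected open set. On $B$ the function
$v$ has a positive lower bound, and $\psi_j-1$ vanishes on the set $K$ of
positive volume. So $\psi_j\to1$ in $L^2(B)$ by the Poincar\'e inequality.
Along a subsequence $\phi_j\to v$ almost everywhere in $B$, and Fatou's lemma
gives $\int_{B\setminus K}q\,v^2\,dV=0$. For $n\ge2$, the non-negative form $W$
therefore has zero trace, and so vanishes, almost everywhere.
\end{proof}

We now describe the model case. Let $\ptl K$ be smooth, with induced metric $h$
and outer unit normal $N$. We call the exterior of $K$ \emph{conical} if
$M\setminus\intt(K)$ is isometric to
\begin{equation}
\label{eq:cone}
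\big(\ptl K\times[0,\infty),\ (1+H_0t)^2h+dt^2\big).
\end{equation}
In this case $r=t$ and $W\equiv0$. In particular, all the principal curvatures
of $\ptl K$ equal $H_0$. Moreover,
\begin{equation}
\label{eq:capcone}
\cp(K)=(n-1)\,H_0\vol(\ptl K)\quad\text{if the exterior is conical and }n\ge2.
\end{equation}
One inequality is Lemma~\ref{lem}. For the other, note that for any $K$ and any
Lipschitz function $w:M\to[0,1]$ which equals $1$ on $K$ and tends to $0$ at
infinity, testing with $(w-\eps)^+/(1-\eps)$ gives
\begin{equation}
\label{eq:test}
\cp(K)\le\int_M|\nabla w|^2\,dV.
\end{equation}
On the cone, the energy of $w=v$ is
\[
(n-1)^2H_0^2\vol(\ptl K)\int_0^\infty(1+H_0t)^{-n}\,dt=(n-1)\,H_0\vol(\ptl K).
\]

Finally, suppose that the map $F(p,t)=\exp_p(tN_p)$ is a diffeomorphism from
$\ptl K\times[0,\infty)$ onto $M\setminus\intt(K)$, so that $r\circ F=t$. For a
unit vector $e\in T_p\ptl K$, let $E(t)=dF_{(p,t)}(e)$ and $f=|E|$. Then $E$ is
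a nowhere vanishing Jacobi field along $\ga=F(p,\cdot)$, orthogonal to
$\ga'=\nabla\rho$, and every vector orthogonal to $\nabla\rho$ is a multiple of
some such $E(t)$. Since $E'=\nabla_E\nabla\rho$,
\begin{equation}
\label{eq:jacobi}
W(E,E)=\escpr{E',E}-\frac{|E|^2}{\rho}=\frac{f}{\rho}\,(\rho f'-f).
\end{equation}
If $W\equiv0$, this gives $f=1+H_0t$ for every $e$. Then $F^*g$ is the metric
in \eqref{eq:cone}, and the exterior is conical.

\section{Main results}

We first recall two classical facts. In a Cartan-Hadamard manifold, a compact
connected set $K$ whose boundary is smooth with positive principal curvatures
is convex (compare \cite{Ale}). Indeed, the pairs of points whose geodesic
segment lies in $\intt(K)$ form a non-empty open subset of the connected set
$\intt(K)\times\intt(K)$. This subset is also closed, because a geodesic
tangent to $\ptl K$ leaves $K$ immediately. Secondly, for a smooth convex body
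the map $F$ is a diffeomorphism onto $M\setminus\intt(K)$, its inverse being
given by the nearest point of $K$ and the distance to it; see \cite{BO},
\cite[\S~1]{bgs}.

\begin{thm}
\label{thm:ch}
Let $K$ be a compact connected set with smooth boundary in a Cartan-Hadamard
manifold $M^{n+1}$. If every principal curvature of $\ptl K$ is at least
$H_0>0$, then
\begin{equation}
\label{eq:ch}
\cp(K)\ge(n-1)\,H_0\vol(\ptl K).
\end{equation}
For $n\ge2$, the two sides agree if and only if $\ptl K$ is totally umbilical
with mean curvature $H_0$ and $M\setminus\intt(K)$ is isometric to the warped
product \eqref{eq:cone}.
\end{thm}

\begin{proof}
Let $f=|E|$ be as in \eqref{eq:jacobi}. The Jacobi equation and the
Cauchy-Schwarz inequality give
\[
ff''=|E'|^2-(f')^2-\sec(E,\ga')\,f^2\ge0,
\]
so that $(\rho f'-f)'=\rho f''\ge0$. At $t=0$ we have
$\rho f'-f=R\escpr{\nabla_eN,e}-1\ge0$. Hence $\rho f'-f\ge0$ for all $t$, and
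$W\ge0$ by \eqref{eq:jacobi}. The other hypotheses of Lemma~\ref{lem} hold
because $F$ is a diffeomorphism, and \eqref{eq:ch} follows.

If equality holds and $n\ge2$, the lemma and continuity give $W\equiv0$. As we
saw in Section~2, the exterior is then conical and all the principal curvatures
of $\ptl K$ equal $H_0$. The converse is \eqref{eq:capcone}.
\end{proof}

\begin{remark}
We have made explicit two conditions which are tacit in \cite{HPR}, and neither
can be dropped. Connectedness enters there through the convexity of $K$. For
two disjoint unit balls in $\rr^3$, with corresponding functions $v_1$ and
$v_2$, the energy of $\max\{v_1,v_2\}$ is less than $8\pi$, so \eqref{eq:ch}
fails for their union. The condition $n\ge2$ is needed for rigidity because all
compact subsets of $\rr^2$ have zero capacity.
\end{remark}

For the upper bound, $v$ itself serves as a test function. The following
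argument is the one in \cite[\S~2]{JLY}, including the Heintze-Karcher estimate
\cite{HK} on which it rests. It is arranged so that no sign is imposed on the
mean curvature.

\begin{thm}
\label{thm:ric}
Let $K$ be a compact set with smooth boundary in a complete non-compact
manifold $M^{n+1}$ with $\ric\ge0$. If the mean curvature $H$ of $\ptl K$ is at
most $H_0>0$, then
\begin{equation}
\label{eq:ric}
\cp(K)\le(n-1)\,H_0\vol(\ptl K).
\end{equation}
For $n\ge2$, the two sides agree if and only if $M\setminus\intt(K)$ is
isometric to the warped product \eqref{eq:cone}.
\end{thm}

\begin{proof}
We use the standard properties of the cut distance
$c(p)=\sup\{t:r(F(p,t))=t\}$. The function $c:\ptl K\to(0,\infty]$ is
continuous, and $F$ maps $D=\{(p,t):0\le t<c(p)\}$ diffeomorphically onto a set
of full measure in $M\setminus\intt(K)$.

Write the volume element on $D$ as $(1+H_0t)^n\,\theta\,dA\,dt$, and put
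$\theta=0$ outside $D$. On $D$ we have $\theta(p,0)=1$ and
$(\log\theta)'=\Delta\rho-n/\rho=\tr W$. The traced Riccati equation
$(\Delta\rho)'=-|\nabla^2\rho|^2-\ric(\nabla\rho,\nabla\rho)$ takes the form
\begin{equation}
\label{eq:riccati}
(\rho^2\tr W)'=-\rho^2\big(|W|^2+\ric(\nabla\rho,\nabla\rho)\big)\le0.
\end{equation}
Initially $\tr W=n(H-H_0)\le0$. Thus $\tr W\le0$ on $D$, and $\theta\le1$. For
$a>(n-1)/2$, inequality \eqref{eq:test} with $w=(R/\rho)^a$ yields
\[
\cp(K)\le a^2H_0^2\int_{\ptl K}\int_0^\infty(1+H_0t)^{n-2a-2}\,\theta\,dt\,dA
\le\frac{a^2H_0\vol(\ptl K)}{2a+1-n}.
\]
We obtain \eqref{eq:ric} by taking $a=n-1$ if $n\ge2$, and by letting
$a\downarrow0$ if $n=1$.

If equality holds and $n\ge2$, then $\theta=1$ almost everywhere on
$\ptl K\times[0,\infty)$. By continuity, $c\equiv\infty$ and $\theta\equiv1$.
So $F$ is a diffeomorphism onto $M\setminus\intt(K)$ and $\tr W\equiv0$. Now
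\eqref{eq:riccati} gives $W\equiv0$, and the exterior is conical. The converse
is \eqref{eq:capcone}.
\end{proof}

\section{The Euclidean Case}

Let $K\subset\rr^{n+1}$ be any convex body, that is, a compact convex set with
interior points. The nearest point map $\xi$ onto $K$ is $1$-Lipschitz, and
$\nabla r(x)=(x-\xi(x))/r(x)$ outside $K$. Hence
$\rho\in C^{1,1}_{loc}(\rr^{n+1}\setminus K)$. Steiner's formula shows that
$\hhh^n(\ptl K_\eps)\to\hhh^n(\ptl K)$; see \cite[\S\S~1.2, 4.2]{sch}. To apply
Lemma~\ref{lem}, only the sign of $W$ remains to be checked.

Following \cite{HPR}, we call $K$ \emph{$H_0$-convex} if each point of $\ptl K$
lies on the boundary of some closed ball of radius $R=H_0^{-1}$ containing $K$.
There is then such a ball for \emph{every} outer unit normal $\nu$ at a point
$p\in\ptl K$:
\begin{equation}
\label{eq:ball}
K\subset\bar B(p-R\nu,R).
\end{equation}
This is well known (see \cite{Via}), and the proof is short. Given $y\in K$ and
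$s\in(0,1)$, put $z=p+s(y-p)\in K$ and $\delta=s(1-s)|y-p|^2/(2R)$. Whenever
$K\subset\bar B(o,R)$, we have
\[
|z-o|^2=(1-s)|p-o|^2+s|y-o|^2-2R\delta\le R^2-2R\delta,
\]
and so $|z-o|\le R-\delta$. By $H_0$-convexity, every point of $\ptl K$ is
therefore at distance at least $\delta$ from $z$. Hence $z+\delta\nu\in K$,
which implies $s\escpr{y-p,\nu}+\delta\le0$. Dividing by $s$ and letting
$s\downarrow0$, we get $|y-p|^2+2R\escpr{y-p,\nu}\le0$. This is
\eqref{eq:ball}.

\begin{thm}
\label{thm:eucl}
Every $H_0$-convex body $K\subset\rr^{n+1}$, $H_0>0$, satisfies
\[
\cp(K)\ge(n-1)\,H_0\,\hhh^n(\ptl K).
\]
For $n\ge2$, the two sides agree if and only if $K$ is a ball of radius
$H_0^{-1}$.
\end{thm}

\begin{proof}
Let $x\notin K$ be a point where $\nabla\rho$ is differentiable. Apply
\eqref{eq:ball} with $p=\xi(x)$ and $\nu=\nabla\rho(x)$, and put $o=p-R\nu$.
Then $\rho(y)\ge|y-o|$ for all $y\in\rr^{n+1}$, with equality at $y=x$.
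Comparing Hessians at $x$ gives
\[
\nabla^2\rho(x)\ge\frac{g-\nu\otimes\nu}{\rho(x)}.
\]
Thus $W\ge0$ almost everywhere, and Lemma~\ref{lem} proves the inequality.

If equality holds and $n\ge2$, then $W=0$ almost everywhere. The locally
Lipschitz map $x\mapsto x-\rho\nabla\rho$ has differential $-\rho W$, so it
takes a constant value $o$ on the connected open set $\rr^{n+1}\setminus K$.
Hence $|x-o|=\rho(x)>R$ outside $K$, and $|x-o|=R$ on $\ptl K$ by continuity.
It follows that $K=\bar B(o,R)$. Conversely, this ball has conical exterior,
and \eqref{eq:capcone} applies.
\end{proof}

\end{document}
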